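\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\DFE}{\text{DFE}}
\newcommand{\Sample}{\textsf{Sample}}
\allowdisplaybreaks

\title{A Derivative-Free Exact Simulation Method of Linear Cost for
Interacting Diffusions covering the McKean--Vlasov Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Time stepping schemes for large systems of interacting diffusions are biased,
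while the known exact methods scale badly with the number of particles and do
not reach the infinite-particle limit. We propose a derivative-free scheme
that samples such systems exactly. The noise is additive, and the interaction
only has to be bounded and measurable. Every coordinate receives its own stage
values, and the first order part of the generator is replaced by a difference
of random length that leaves no remainder. For $N$ particles with pair
interactions, an exact sample of the whole system at a given time takes
$\Oo(N)$ kernel evaluations on average, although a single direct computation
of the forces takes $N^2$. The same construction gives exact samples, at finite
expected cost, of McKean--Vlasov equations and of finitely many coordinates of
infinite systems. A lower bound shows that the number of evaluations is optimal
up to a constant factor in all parameters if the solution is requested on a
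sufficiently fine time grid.
\end{abstract}

\section{Motivation}

We consider systems of stochastic differential equations (SDEs)
\begin{equation}\label{SDE}
  \mathrm{d}X_i(t) = b_i(t,X(t))\dd t + \mathrm{d}W_i(t),
  \qquad i\in\I,\quad t\in[0,T],
\end{equation}
where the index set $\I$ is large or infinite. The standard example is the
mean-field system of $N$ particles in $\R^d$,
\begin{equation}\label{MF}
  \mathrm{d}X^p(t) = \frac1N\sum_{p'=1}^N K\big(t,X^p(t),X^{p'}(t)\big)\dd t
  + \mathrm{d}W^p(t), \qquad p=1,\dots,N,
\end{equation}
with a bounded kernel $K$. Its limit for $N\to\infty$ is the McKean--Vlasov
equation
\begin{equation}\label{MV}
  \mathrm{d}X(t) = \int_{\R^d} K(t,X(t),y)\,\mu_t(\mathrm{d}y)\dd t
  + \mathrm{d}W(t), \qquad \mu_t=\operatorname{Law}(X(t)),
\end{equation}
see \cite{Szn}. These equations are usually solved with the Euler scheme
\cite{BT,BJ} or with the random batch method \cite{JLL}, which samples
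interaction partners and needs $\Oo(N)$ operations per step. In both cases, the
bias decays like a power of the step size, and \eqref{MV} adds a second bias
from the finite number of particles. Multilevel methods \cite{HT,HKN} reduce
the cost of computing expectations if the coefficients are regular, but they do
not deliver samples from the true law.

Exact simulation of diffusions goes back to Beskos and Roberts \cite{BR,BPR}.
Their rejection method needs a drift of gradient form, and it has been extended
to scalar drifts with jumps \cite{DMR}. Its acceptance probability on a fixed
time interval in general decays exponentially with the dimension, so that the
steps must shrink as $N$ grows, and every step involves the whole system; see
\cite{PR} for a study of its efficiency. Blanchet and Zhang \cite{BZ} treat
non-gradient equations, with infinite expected running time. Recent rejection
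samplers for diffusion models \cite{CCDR} have a cost that is polylogarithmic
in the accuracy, with a number of full drift evaluations that grows with the
dimension. Parametrix estimators \cite{BK,HTT} are unbiased, but they return
signed weights in place of samples. To the best of our knowledge, the following
two questions have remained open, even for smooth kernels.
\begin{enumerate}[1.]
\item Can \eqref{MF} be simulated exactly at a cost proportional to $N$?
\item Can \eqref{MV}, or an infinite system \eqref{SDE}, be simulated exactly
at finite expected cost?
\end{enumerate}
We answer both in the affirmative for all bounded measurable kernels.

Our starting point is the derivative-free Milstein type scheme of von Hallern
and R\"o{\ss}ler \cite{HR}, which builds on \cite{R10,LR}; see \cite{R25,BDK}
for later schemes of linear cost. It combines two devices. A derivative is
replaced by a difference of function values, and every noise direction has its
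own stage value, at which only the corresponding column of the coefficient is
evaluated. We carry both over to \eqref{SDE}. The derivative to be removed is
now the term $b_i\partial_i$ of the generator. We replace it by a central
difference in the $i$-th direction, with a random length chosen such that no
remainder occurs. Further, every coordinate has its own stage times and stage
values, at which one interaction term of its own drift is evaluated. The first
device makes the scheme exact, and the second makes its cost linear.

Several other ingredients are known. The function $\nu_u$ in
\eqref{Def:nu} is the sharp lower bound of Qian and Zheng \cite{QZ} for
transition densities of diffusions with bounded drift. Splitting off a common
part of all transition kernels is the basis of the perfect sampler in
\cite{MG}. A backward exploration followed by a forward assignment of values is
standard for jump processes \cite{FFG,GLO}, and so are binary trees for
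Boltzmann equations \cite{Wild,GM}. Random selection of interaction terms is
used in \cite{JLL} and, for exact equilibrium sampling, in \cite{MTD}. The
weak order one schemes in \cite{ILNVZ} let the drift act only on the sign of a
symmetric increment. Our contribution is to identify what remains after
$\nu_u$ is split off as such a sign-biased step, and to show that these steps
can be taken by each coordinate separately.

Section~\ref{Sec:Scheme} presents the scheme and the exactness results. Upper
and lower bounds for the cost follow in Section~\ref{Sec:Cost}, examples in
Section~\ref{Sec:Examples} and concluding remarks in
Section~\ref{Sec:Conclusion}. All proofs are collected in
Section~\ref{Sec:Proofs}.

\section{Exact Simulation of Solutions for Interacting SDEs}\label{Sec:Scheme}

\subsection{Framework}

Let $\I$ be finite or countable, let $T,B>0$ and $\kappa\ge1$, and let $\Xi$ be
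a measurable space, whose elements label the interaction terms. For
$x\in\R^\I$ and $A\subset\I$ we write $x_A=(x_j)_{j\in A}$, and $e_i$ denotes
the $i$-th unit vector. We impose the following conditions.
\begin{description}
\item[(A1)] There are probability measures $\pi_{i,t}$ on $\Xi$, measurable in
$t$, and a measurable function
$\beta\colon\Xi\times[0,T]\times\R^\I\to[-B,B]$ such that
\[
  b_i(t,x)=\int_\Xi\beta(\xi,t,x)\,\pi_{i,t}(\mathrm{d}\xi).
\]
\item[(A2)] For each $\xi$ there is a finite set $S(\xi)\subset\I$, measurable
in $\xi$, such that $\beta(\xi,t,x)$ depends on $x$ only through $x_{S(\xi)}$.
For all $i$ and $t$, we have $i\in S(\xi)$ for $\pi_{i,t}$-almost all $\xi$ and
$\int|S(\xi)|\,\pi_{i,t}(\mathrm{d}\xi)\le\kappa$.
\item[(A3)] $X$ is a weak solution of \eqref{SDE} with initial law $\mu_0$.
Every finite subfamily of $(W_i)_{i\in\I}$ is a standard Brownian motion with
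respect to a common filtration, to which $X$ is adapted.
\end{description}
No continuity, symmetry or gradient structure is required. For finite $\I$, a
weak solution exists by Girsanov's theorem, is unique in law and is a Markov
process, see \cite[Ch.~5]{KS}. For infinite $\I$, the results hold for every
weak solution.

In \eqref{MF}, let each component of $K$ be bounded by $B$ in absolute value.
A label for the coordinate $i=(p,l)$ consists of $i$ and a uniformly chosen
partner $p'$, and $\beta=K_l(t,x^p,x^{p'})$. Then (A1) and (A2) hold with
$\kappa=2d$, whatever the value of $N$.

\subsection{The Derivative-Free Exact Scheme}

For $u,r>0$ and $z\in\R$, define
\begin{equation}\label{Def:nu}
  q_u(r)=\frac{r}{\sqrt{2\pi u^3}}\exp\Big(-\frac{(r+Bu)^2}{2u}\Big),\qquad
  \nu_u(z)=\int_{|z|}^\infty q_u(r)\dd r,\qquad
  G(u)=\int_\R\nu_u(z)\dd z .
\end{equation}
The scheme uses two kinds of random variables.
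\begin{itemize}
\item A \emph{step pair} $(U,R)$ has the density $2Bq_u(r)$ on $(0,\infty)^2$.
Equivalently, $R$ is exponential with rate $2B$, and given $R$, the variable
$U$ is inverse Gaussian with mean $R/B$ and shape parameter $R^2$.
\item A \emph{free step of duration $u$} has the density $\nu_u/G(u)$ on $\R$.
\end{itemize}
Both are independent of the drift and easy to draw, see
Section~\ref{Sec:CostModel}. Let $A\subset\I$ be finite and nonempty. The
derivative-free exact ($\DFE$) scheme for $X_A(T)$ consists of two phases. All
random variables are drawn independently, given their parameters.

\medskip\noindent\emph{Backward phase.}
\begin{enumerate}[(1)]
\item Declare each $j\in A$ active. Give it the \emph{anchor} $a_j=T$ and a
step pair $(U_j,R_j)$.
\item Find the active index $i$ for which $t=a_i-U_i$ is largest. If $t\le0$,
go to (4).
\item Draw $\xi$ from $\pi_{i,t}$. Store the \emph{stage} $(t,i,R_i,\xi)$ and
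the durations $u_j=a_j-t$ of all active $j\in S(\xi)\setminus\{i\}$. Then
declare each $j\in S(\xi)$ active, set $a_j=t$ and give $j$ a new step pair.
Return to (2).
\end{enumerate}
\emph{Forward phase.}
\begin{enumerate}[(1)]\setcounter{enumi}{3}
\item Draw the values $y_j$ of the active indices from the corresponding
marginal of $\mu_0$. Add to each $y_j$ a free step of duration $a_j$.
\item Run through the stages in the order of increasing time. At the stage
$(t,i,r,\xi)$, draw a sign $\varepsilon$ with
\begin{equation}\label{Sign}
  \Prob(\varepsilon=\pm1)=\frac12\Big(1\pm\frac{\beta(\xi,t,y)}{B}\Big).
\end{equation}
Then replace $y_i$ by $y_i+\varepsilon r$, and add a free step of duration
$u_j$ to each $y_j$ for which a duration was stored at this stage.
\item Return $y_A$.
\end{enumerate}
A stage touches only the coordinates in $S(\xi)$. All other coordinates keep
their anchors and step pairs, so the system never has to be brought to a common
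time between $0$ and $T$.

\begin{thm}[Exactness of the $\DFE$ scheme]\label{Thm:Exact}
Under (A1)--(A3), the backward phase stops almost surely, and the output $y_A$
has the same law as $X_A(T)$.
\end{thm}
\begin{proof}
See Section~\ref{Sec:Proofs}.
\end{proof}

For a scalar equation, the scheme is a random walk with step lengths $R$ and
waiting times $U$, in which the drift only decides the directions. The
intermediate values of $y$ are auxiliary, and we do not claim that they form a
path of the solution. For finite $\I$, the joint law at several times is
obtained by applying the scheme with $A=\I$ on consecutive intervals.

\begin{remark}
A linear term $-\theta X_i$ with $\theta>0$ may be added to the drift. Indeed,
$e^{\theta t}X(t)$, as a function of $s=(e^{2\theta t}-1)/(2\theta)$, solves an
equation of type \eqref{SDE} with the same $B$ and $\kappa$. Noise of the form
$\sigma_i(X_i)\dd W_i$ is covered as well if the $\sigma_i\in C^1(\R)$ are
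uniformly positive with uniformly bounded derivatives, and the Lamperti
transform $\int\mathrm{d}x/\sigma_i(x)$ and its inverse can be evaluated.
\end{remark}

\subsection{The McKean--Vlasov Case}

In \eqref{MV}, the interaction partner has to be drawn from the unknown law
$\mu_t$. We let the scheme produce it. This leads to the following recursive
procedure $\Sample(t)$ with values in $\R^d$.
\begin{enumerate}[(1)]
\item Draw step pairs $(U_l,R_l)$, $l=1,\dots,d$. Let $u=U_i$ be the smallest
of the $U_l$.
\item If $u\ge t$, draw $x$ from $\mu_0$, add a free step of duration $t$ to
each coordinate, and return the result.
\item Otherwise, obtain $x$ and $y$ from two independent calls of
$\Sample(t-u)$. Add $\pm R_i$ to $x_i$ with probabilities
$\frac12(1\pm K_i(t-u,x,y)/B)$, add a free step of duration $u$ to each other
coordinate of $x$, and return the result.
\end{enumerate}

\begin{thm}[Exact simulation of McKean--Vlasov equations]\label{Thm:MV}
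Let $K\colon[0,T]\times\R^d\times\R^d\to[-B,B]^d$ be measurable and let $\mu_0$
be any initial law. Then \eqref{MV} has a weak solution, which is unique in
law, and the output of $\Sample(T)$ has the law $\mu_T$. The expected total
number of calls is at most $2\exp(32\,d^2B^2T)$.
\end{thm}
\begin{proof}
See Section~\ref{Sec:Proofs}.
\end{proof}

Well-posedness is known, and we include its short proof for completeness.
Joint laws at finitely many times are obtained by applying the $\DFE$ scheme on
consecutive intervals, with partners supplied by $\Sample$.

\section{The Computational Cost -- A Comparison}\label{Sec:Cost}

\subsection{The Cost Model}\label{Sec:CostModel}

We use a real number model similar to that in \cite{HR}. Arithmetic
operations, elementary functions and draws of uniform, exponential or normal
variables have unit cost. Drawing a label and evaluating $\beta$ cost
$\Oo(|S(\xi)|)$, and drawing $n$ initial coordinates costs $\Oo(n)$.

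A step pair costs $\Oo(1)$ with the inverse Gaussian generator from
\cite{MSH}. By \eqref{Def:nu}, a free step is uniformly distributed on
$[-\rho,\rho]$, where $\rho$ has a density proportional to
$r^2e^{-r^2/(2u)}e^{-Br}$. If $B^2u\le1$, we propose $\sqrt u$ times the norm
of a standard normal vector in $\R^3$ and accept with probability
$e^{-B\rho}$. Otherwise, we propose a sum of three exponential variables with
rate $B$ and accept with probability $e^{-\rho^2/(2u)}$. By Jensen's
inequality, the acceptance probability is at least $e^{-6}$ in both cases.

Let $\mathcal N$ be the number of stages, which equals the number of
evaluations of $\beta$. Apart from the search in step (2), the expected cost of
the scheme is $\Oo(|A|+\kappa\,\E[\mathcal N])$. For $|\I|=N$, a binary heap
performs this search at the price of a factor $\Oo(\log N)$.

\begin{thm}[Cost of the $\DFE$ scheme]\label{Thm:Cost}
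Assume (A1) and (A2).
\begin{enumerate}[a)]
\item For any $\I$, we have
$\E[\mathcal N]\le\kappa^{-1}|A|\exp(16\,\kappa^2B^2T)$.
\item If $|\I|=N<\infty$, then
$\E[\mathcal N]\le 4BN\sqrt T+5\kappa B^2NT$.
\end{enumerate}
\end{thm}
\begin{proof}
See Section~\ref{Sec:Proofs}.
\end{proof}

Part b) is linear in both $N$ and $T$ and needs no weak coupling or stability
assumption. Here the separate stage values are essential. A common stage for
all coordinates corresponds to $S(\xi)=\I$ and $\kappa=N$, and the bound for
the total cost would then be of order $N^3$.

\subsection{Lower Bounds}

By Theorem~\ref{Thm:Cost}, an exact sample of
$(X(T/M),X(2T/M),\dots,X(T))$ needs on average at most
\begin{equation}\label{Upper:Grid}
  4BN\sqrt{MT}+5\kappa B^2NT
\end{equation}
evaluations. We compare this with arbitrary randomized algorithms that access
the coefficients only through point evaluations.

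\begin{prop}[Lower bounds]\label{Prop:Lower}
Let $X(0)=0$.
\begin{enumerate}[a)]
\item Let $|\I|=N$. Suppose that an algorithm samples $(X(T/M),\dots,X(T))$
exactly for all measurable drifts $b_i(t,x)=b_i(t)$ with $|b_i|\le B$. Then,
for $b=0$, it evaluates on average at least $BN\sqrt{MT/(2\pi)}$ values
$b_i(t)$.
\item Let $d=1$. Suppose that an algorithm samples $\mu_T$ in \eqref{MV}
exactly for all measurable kernels with $|K|\le B$. Then, for
$K(t,x,y)=B\sgn(y)$, it evaluates the kernel on average at least
$\frac{B\sqrt T}{4\sqrt{2\pi}}\exp\big(B\sqrt{2T/\pi}\big)$ times.
\end{enumerate}
\end{prop}
\begin{proof}
See Section~\ref{Sec:Proofs}.
\end{proof}

If $M\ge\kappa^2B^2T$, then \eqref{Upper:Grid} is at most $9BN\sqrt{MT}$. In
this range, the number of evaluations is optimal up to an absolute constant in
$N$, $B$, $T$ and $M$ simultaneously. Part b) shows that no exact method for
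\eqref{MV} has a cost that is polynomial in $T$.

\subsection{Comparison with Other Schemes}

For the mean-field system \eqref{MF}, Theorem~\ref{Thm:Cost} gives
\begin{equation}\label{Cost:MF}
  \E[\mathcal N]\le N\big(4dB\sqrt T+10\,d^2B^2T\big).
\end{equation}
For large $N$, an exact sample of all particles thus takes fewer kernel
evaluations than one Euler step with directly computed forces. The count is of
the same order as for a fixed number of random batch steps, but there is no
bias. A fixed number of tagged particles can be sampled at a cost that is
bounded independently of $N$.

For \eqref{MV} and any $\varphi\in L^2(\mu_T)$, the average of $\varphi$ over
independent calls of $\Sample(T)$ is unbiased, and it attains the root mean
square error $\epsilon$ at expected cost $\Oo(\epsilon^{-2})$. In terms of
error versus cost, the effective order is $1/2$ without any regularity of $K$
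or $\varphi$. The multilevel Picard method in \cite{HKN} needs Lipschitz
coefficients and has the cost $\Oo(\epsilon^{-2-\delta})$ for any $\delta>0$.
On the other hand, it allows unbounded kernels and is polynomial in $d$.

\section{Examples}\label{Sec:Examples}

\subsection{Example 1: Constant Drift}

This case gives an independent check of Theorem~\ref{Thm:Exact}. Let $|\I|=1$,
$X(0)=0$ and $b\in[-B,B]$. For $\lambda>0$, put $c=B+\sqrt{B^2+2\lambda}$, so
that $\int_0^\infty e^{-\lambda u}q_u(r)\dd u=e^{-cr}$ and
$c^2-2Bc=2\lambda$. The Laplace--Fourier transform of one signed step is
$(2Bc+2\mathrm{i}bk)/(c^2+k^2)$, and that of $\nu_u(z)$ is $2/(c^2+k^2)$.
Summing over the number of stages, the transform of the output is
\[
  \frac{2}{c^2+k^2}\Big(1-\frac{2Bc+2\mathrm{i}bk}{c^2+k^2}\Big)^{-1}
  =\frac{1}{\lambda+k^2/2-\mathrm{i}bk},
\]
which is the transform of $W(t)+bt$.

\subsection{Example 2: Discontinuous Kernels}

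The bounded confidence kernel $K(x,y)=(y-x)\mathbf 1_{\{|y-x|\le1\}}$ on $\R$
has $B=1$. By \eqref{Cost:MF}, all $N$ particles at time $T=1$ are sampled
with at most $14N$ kernel evaluations on average. The same bound holds on any
weighted graph whose weights are nonnegative and sum to one at each vertex.

For $K(x,y)=\frac12\sgn(x-y)$, the function
$V(t,x)=\mu_t((-\infty,x])-\frac12$ solves the viscous Burgers equation, see
\cite{BT}. With $B=\frac12$, step (3) of $\Sample$ takes two independent
samples at the earlier time and moves the first away from the second by the
distance $R$.

\subsection{Example 3: Lattice Systems of Infinite Range}

Let $\I=\mathbb Z^k$, and let $S_{i,n}$ be the cube of radius $n\ge0$ around
$i$. Denote by $b_i^{(n)}(t,x)$ the value of $b_i$ after all coordinates
outside $S_{i,n}$ have been set to zero, and put $b_i^{(-1)}=0$. Suppose that
$b_i^{(n)}\to b_i$ pointwise and $|b_i^{(n)}-b_i^{(n-1)}|\le c_n$, where
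$c_n>0$ and $\sum_n(2n+1)^kc_n<\infty$. Let $B=\sum_nc_n$, choose the label
$(i,n)$ with probability $c_n/B$, and set
\[
  \beta\big((i,n),t,x\big)=\frac{B}{c_n}\big(b_i^{(n)}(t,x)-b_i^{(n-1)}(t,x)\big).
\]
Then (A1) and (A2) hold with $\kappa=B^{-1}\sum_n(2n+1)^kc_n$. Any finite
window of the infinite system is sampled exactly, and the expected number of
evaluations is at most proportional to its size.

\section{Conclusion}\label{Sec:Conclusion}

Interacting diffusions with additive noise and bounded measurable interactions
can be simulated without any discretization error. For $N$ particles, the
$\DFE$ scheme needs $\Oo(N)$ kernel evaluations and random numbers and
$\Oo(N\log N)$ arithmetic operations on average. McKean--Vlasov equations and
finite windows of infinite systems are sampled exactly at finite expected cost.

The results are theoretical, and we report no numerical experiments. They do
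not cover unbounded interactions, degenerate noise or diffusion coefficients
that depend on other particles. For \eqref{MV}, a gap remains between the
exponents of order $B^2T$ in Theorem~\ref{Thm:MV} and $B\sqrt T$ in
Proposition~\ref{Prop:Lower}.

\section{Proofs}\label{Sec:Proofs}

For bounded Borel functions $f$ on $\R$ and $u>0$, let
\[
  Q_uf(x)=\int_\R\nu_u(z)f(x+z)\dd z,\qquad \bar Q_u=Q_u/G(u).
\]
We set $G(0)=1$ and let $Q_0=\bar Q_0$ be the identity. Thus $\bar Q_u$ is the
transition operator of a free step. For functions of several variables, $Q_u^j$
and $\bar Q_u^j$ act on the variable $x_j$. The first lemma contains the
difference formula on which the scheme rests.

\begin{lma}\label{Lem:Kernel}
\begin{enumerate}[a)]
\item For $f\in C_b^2(\R)$, $c\in\R$ and $u>0$, we have
\begin{equation}\label{Difference}
  \Big(-\partial_u+\frac12\partial_x^2+c\,\partial_x\Big)Q_uf(x)
  =\int_0^\infty q_u(r)\big[(B+c)f(x+r)+(B-c)f(x-r)\big]\dd r .
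\end{equation}
Moreover, $Q_uf\to f$ uniformly as $u\downarrow0$.
\item The function $2Bq_u(r)$ is a probability density, and a step pair
satisfies $\Prob(U>u)=G(u)$. The density of $U$ is at most
$2B(2\pi u)^{-1/2}$.
\item The hazard rate $h(u)=2B\int_0^\infty q_u(r)\dd r/G(u)$ satisfies
$h(u)\le Bu^{-1/2}+B^2/2$.
\end{enumerate}
\end{lma}

\begin{proof}
a) We have $q_u(r)=e^{-Br-B^2u/2}g_u(r)$, where
$g_u(r)=r(2\pi u^3)^{-1/2}e^{-r^2/(2u)}$ solves
$\partial_ug=\frac12\partial_r^2g$. Hence
\[
  \partial_uq=\tfrac12\partial_r^2q+B\,\partial_rq,\qquad q_u(0)=0 .
\]
Put $\Psi(x,r)=\int_{-r}^rf(x+z)\dd z$, so that
$Q_uf(x)=\int_0^\infty q_u(r)\Psi(x,r)\dd r$. Then $\Psi(x,0)=0$ and
\[
  \partial_x\Psi=f(x+r)-f(x-r),\qquad
  \partial_r\Psi=f(x+r)+f(x-r),\qquad
  \partial_x^2\Psi=\partial_r^2\Psi .
\]
We integrate by parts in $r$. All boundary terms vanish because
$q_u(0)=\Psi(x,0)=0$ and $q_u$ has Gaussian decay. This gives
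\[
  \partial_uQ_uf
  =\int_0^\infty q_u\big(\tfrac12\partial_r^2\Psi-B\,\partial_r\Psi\big)\dd r
  =\tfrac12\partial_x^2Q_uf-B\int_0^\infty q_u\,\partial_r\Psi\dd r .
\]
Together with $\partial_xQ_uf=\int_0^\infty q_u\,\partial_x\Psi\dd r$, we obtain
\eqref{Difference}. Next, $2rg_u(r)$ is the density of the norm $\rho_u$ of a
three-dimensional Brownian motion at time $u$. Therefore,
\[
  Q_uf(x)=\E\Big[e^{-B\rho_u-B^2u/2}\,\frac{\Psi(x,\rho_u)}{2\rho_u}\Big],
\]
which tends to $f(x)$ uniformly in $x$.

b) We can write
$2Bq_u(r)=2Be^{-2Br}\cdot r(2\pi u^3)^{-1/2}e^{-(r-Bu)^2/(2u)}$, and the second
factor is the inverse Gaussian density in $u$. This proves the first claim and
the description of $(U,R)$ in Section~\ref{Sec:Scheme}. Part a) with $f=1$
yields $G(0+)=1$ and $-G'(u)=2B\int_0^\infty q_u(r)\dd r$, which is the density
of $U$. Finally,
$\int_0^\infty q_u\dd r\le\int_0^\infty g_u\dd r=(2\pi u)^{-1/2}$.

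c) Let $J_n=\int_0^\infty r^ne^{-r^2/(2u)-Br}\dd r$. Since
$G(u)=\int_0^\infty2rq_u(r)\dd r$, we have $h(u)=BJ_1/J_2$. Integration by
parts gives
\[
  2J_1=J_3/u+BJ_2,\qquad 3J_2=J_4/u+BJ_3 .
\]
The second identity implies $J_4\le3uJ_2$, and so
$J_3\le\sqrt{J_2J_4}\le\sqrt{3u}\,J_2$. The first identity then yields
$h(u)\le\frac B2(\sqrt{3/u}+B)$.
\end{proof}

We now apply \eqref{Difference} in every coordinate, each with its own anchor.

\begin{lma}\label{Lem:Duhamel}
Assume (A1)--(A3). Let $A\subset\I$ be finite, let $0<s\le a_j\le T$ for
$j\in A$, and let $f\colon\R^A\to\R$ be bounded and Borel measurable. Then
\begin{multline}\label{Duhamel}
  \E\Big[\Big(\prod_{j\in A}Q^j_{a_j-s}f\Big)(X_A(s))\Big]
  =\E\Big[\Big(\prod_{j\in A}Q^j_{a_j}f\Big)(X_A(0))\Big]\\
  +\sum_{i\in A}\sum_\pm\int_0^s\!\int_0^\infty q_{a_i-t}(r)\,
  \E\Big[\big(B\pm b_i(t,X(t))\big)
  \Big(\prod_{j\in A\setminus\{i\}}Q^j_{a_j-t}f\Big)(X_A(t)\pm re_i)\Big]
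  \dd r\dd t .
\end{multline}
\end{lma}

\begin{proof}
First let $f\in C_c^\infty(\R^A)$, and put
$F(t,x)=\big(\prod_{j\in A}Q^j_{a_j-t}f\big)(x)$. This function is bounded and
continuous on $[0,s]\times\R^A$. It is of class $C^{1,2}$ for $t<s$ and has
bounded spatial derivatives. We apply It\^o's formula to $F(t,X_A(t))$ on
$[0,s']$ with $s'<s$. The stochastic integrals have mean zero, and no mixed
second derivatives occur because the $W_i$ are independent. The operators $Q^j$
commute, so the drift term is
\[
  \sum_{i\in A}\Big(-\partial_u+\frac12\partial_i^2+b_i(t,X(t))\,\partial_i\Big)
  Q^i_u\Big(\prod_{j\in A\setminus\{i\}}Q^j_{a_j-t}f\Big)(X_A(t))
  \Big|_{u=a_i-t}.
\]
We insert \eqref{Difference} with $c=b_i(t,X(t))$. By
Lemma~\ref{Lem:Kernel}\,b), the $i$-th summand is bounded by
$2B\|f\|_\infty(2\pi(a_i-t))^{-1/2}$. Hence, we may let $s'\uparrow s$ and
obtain \eqref{Duhamel}.

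Since $|b_i|\le B$, each side of \eqref{Duhamel} is the integral of $f$ with
respect to a finite Borel measure on $\R^A$. The two measures agree on
$C_c^\infty(\R^A)$ and are therefore equal.
\end{proof}

Next, we describe the law of the backward phase. We number the stages in the
order in which they are generated and denote the $n$-th one by
$(s_n,i_n,r_n,\xi_n)$, with $s_0=T$. Let $A_n$ be the active set after $n$
stages, and let $\G_n$ be the $\sigma$-algebra generated by these stages. It
determines $A_n$ and the anchors, but not the pending step pairs. If there is
no $n$-th stage, we set $s_n=0$ and leave the active set and the anchors
unchanged.

\begin{lma}\label{Lem:Transition}
On $\{s_n>0\}$, let $a_j$ be the anchors after $n$ stages and put
$D_n=\prod_{j\in A_n}G(a_j-s_n)$. Then, for $0<t<s_n$ and $i\in A_n$,
\begin{align}
  \Prob(s_{n+1}\in\mathrm{d}t,\ i_{n+1}=i,\ r_{n+1}\in\mathrm{d}r\mid\G_n)
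  &=\frac{2Bq_{a_i-t}(r)}{D_n}\prod_{j\in A_n\setminus\{i\}}G(a_j-t)\dd r\dd t,
  \label{Trans1}\\
  \Prob(s_{n+1}\le t\mid\G_n)&=\frac1{D_n}\prod_{j\in A_n}G(a_j-t).
  \label{Trans2}
\end{align}
Formula \eqref{Trans2} also holds for $t=0$.
\end{lma}

\begin{proof}
We claim that, given $\G_n$, the pending pairs $(U_j,R_j)$, $j\in A_n$, are
independent, and that each is a step pair conditioned on $U_j>a_j-s_n$. This
holds for $n=0$. If it holds for $n$, then \eqref{Trans1} and \eqref{Trans2}
follow from Lemma~\ref{Lem:Kernel}\,b). In particular, ties have probability
zero. Observing $(s_{n+1},i_{n+1},r_{n+1})=(t,i,r)$ fixes the pair of $i$ and
imposes on each other pair only the condition $U_j>a_j-t$. The law of the label
depends only on $(i,t)$, and the pairs of $j\in S(\xi_{n+1})$ are replaced by
independent new ones. This proves the claim for $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Cost}]
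By \eqref{Trans1} and \eqref{Trans2}, the conditional density of $s_{n+1}$ on
$(0,s_n)$ is $\Prob(s_{n+1}\le t\mid\G_n)\sum_{j\in A_n}h(a_j-t)$. For a
measurable function $w\colon[0,T]\to[0,1]$, Fubini's theorem therefore gives
\begin{equation}\label{Compensator}
  \E\big[w(s_{n+1})\mathbf 1_{\{s_{n+1}>0\}}\mid\G_n\big]
  =\E\Big[\int_{s_{n+1}}^{s_n}w(t)\sum_{j\in A_n}h(a_j-t)\dd t\Bigm|\G_n\Big].
\end{equation}
Fix $m\in\mathbb N$ and put
$E_w=\E\big[\sum_{n=1}^mw(s_n)\mathbf 1_{\{s_n>0\}}\big]\le m$. A \emph{leg} is
a coordinate together with a maximal subinterval $(a-g,a)$ of $(s_m,T)$ on
which it is active with the anchor $a$. Summing \eqref{Compensator} over $n<m$,
we get
\begin{equation}\label{Legs}
  E_w=\E\Big[\sum_{\text{legs}}\int_0^gw(a-u)\,h(u)\dd u\Big].
\end{equation}
There are $|A|$ legs with the anchor $T$, and the $n$-th stage opens at most
$|S(\xi_n)|$ legs with the anchor $s_n$. The conditional mean of $|S(\xi_n)|$,
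given $\G_{n-1}$, $s_n$ and $i_n$, is at most $\kappa$ by (A2). Thus,
\begin{equation}\label{LegCount}
  \E\Big[\sum_{\text{legs}}w(a)\Big]\le|A|+\kappa E_w .
\end{equation}

a) Let $w(t)=e^{-\gamma(T-t)}$ with $\gamma=16\kappa^2B^2$. By
Lemma~\ref{Lem:Kernel}\,c) and $\kappa\ge1$,
\[
  \int_0^\infty e^{-\gamma u}h(u)\dd u
  \le B\sqrt{\frac\pi\gamma}+\frac{B^2}{2\gamma}
  =\frac{\sqrt\pi}{4\kappa}+\frac1{32\kappa^2}\le\frac1{2\kappa}.
\]
Since $w(a-u)=w(a)e^{-\gamma u}$, \eqref{Legs} and \eqref{LegCount} imply
$E_w\le(|A|+\kappa E_w)/(2\kappa)$, that is, $E_w\le|A|/\kappa$. Now use
$w\ge e^{-\gamma T}$ and let $m\to\infty$.

b) Let $w=1$ and write $E=E_w$. A leg of length $g$ contributes at most
$2B\sqrt g+B^2g/2$ to \eqref{Legs}. The legs of one coordinate are disjoint, so
the lengths of all legs add up to at most $NT$. The Cauchy--Schwarz inequality,
Jensen's inequality and \eqref{LegCount} yield
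\begin{align*}
  E&\le2B\sqrt{NT(N+\kappa E)}+\tfrac12B^2NT\\
  &\le2BN\sqrt T+\tfrac12E+2\kappa B^2NT+\tfrac12B^2NT .
\end{align*}
As $E$ is finite, it follows that $E\le4BN\sqrt T+(4\kappa+1)B^2NT$. Letting
$m\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Exact}]
The backward phase stops almost surely by Theorem~\ref{Thm:Cost}\,a). We take
the solution $X$ independent of the scheme and write $\E^X$ for the expectation
over $X$ alone. Fix a bounded Borel function $f$ on $\R^A$.

Given the first $n$ stages and $y\in\R^{A_n}$, let $f_n(y)$ be the expected
value of $f$ at the output if step (5) starts from $y$ and runs through the
stages $n,n-1,\dots,1$. Thus $f_0=f$, and $f_{n+1}=f_n$ if there is no
$(n+1)$-th stage. If this stage exists and equals $(t,i,r,\xi)$, then
\begin{equation}\label{Recursion}
  f_{n+1}(y)=\sum_\pm\frac12\Big(1\pm\frac{\beta(\xi,t,y)}B\Big)
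  \Big(\prod_{j\in(A_n\cap S(\xi))\setminus\{i\}}\bar Q^j_{a_j-t}f_n\Big)
  (y_{A_n}\pm re_i),
\end{equation}
where $a_j$ are the anchors after $n$ stages. With these anchors, define
\[
  V_n=\E^X\Big[\Big(\prod_{j\in A_n}\bar Q^j_{a_j-s_n}f_n\Big)(X_{A_n}(s_n))\Big].
\]
Then $V_n$ is $\G_n$-measurable, $|V_n|\le\|f\|_\infty$ and
$V_0=\E[f(X_A(T))]$. We show that $(V_n)$ is a martingale. On $\{s_n=0\}$ we
have $V_{n+1}=V_n$, so let $s_n>0$.

If there is no further stage, then
\begin{equation}\label{V:Stop}
  V_{n+1}=\E^X\Big[\Big(\prod_{j\in A_n}\bar Q^j_{a_j}f_n\Big)(X_{A_n}(0))\Big].
\end{equation}
Suppose that the next stage is $(t,i,r,\xi)$. For $j\in S(\xi)$, the new anchor
is $t$, so the corresponding operator in $V_{n+1}$ is the identity. For
$j\in A_n\setminus S(\xi)$, the anchor is unchanged. For these $j$, the
operator $\bar Q^j_{a_j-t}$ commutes with the shift in the direction $e_i$. It
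also commutes with multiplication by $\beta(\xi,t,\cdot)$, which does not
depend on $y_j$. Hence, \eqref{Recursion} gives
\begin{equation}\label{V:Step}
  V_{n+1}=\sum_\pm\E^X\Big[\frac12\Big(1\pm\frac{\beta(\xi,t,X(t))}B\Big)
  \Big(\prod_{j\in A_n\setminus\{i\}}\bar Q^j_{a_j-t}f_n\Big)
  (X_{A_n}(t)\pm re_i)\Big].
\end{equation}
The label now appears only in $\beta$. By (A1), averaging over $\xi$ replaces
$\beta(\xi,t,X(t))$ by $b_i(t,X(t))$.

We integrate \eqref{V:Step} against \eqref{Trans1} and add \eqref{V:Stop},
weighted with the probability \eqref{Trans2} for $t=0$. The factors $G$ turn
each $\bar Q$ into $Q$. Therefore, $D_n\,\E[V_{n+1}\mid\G_n]$ equals the right
hand side of \eqref{Duhamel} for the set $A_n$, the time $s_n$ and the function
$f_n$. The left hand side of \eqref{Duhamel} is $D_nV_n$. This proves
$\E[V_{n+1}\mid\G_n]=V_n$.

For $n>\mathcal N$, the variable $V_n$ is given by \eqref{V:Stop} with the
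final active set and anchors. By steps (4) and (5), this is the conditional
expectation of $f(y_A)$ given all stages. Bounded convergence yields
\[
  \E[f(y_A)]=\lim_{n\to\infty}\E[V_n]=V_0=\E[f(X_A(T))].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:MV}]
We first bound the number of calls. Attach independent random inputs to the
vertices of the infinite binary tree, and let $U^*$ be the minimum of $d$
independent copies of $U$. A given vertex of depth $n\ge1$ is called if and
only if the sum of the $n$ copies of $U^*$ at its ancestors is less than $T$.
For $\gamma=32d^2B^2$, Lemma~\ref{Lem:Kernel}\,b) gives
\[
  \E[e^{-\gamma U^*}]\le d\int_0^\infty e^{-\gamma u}\frac{2B}{\sqrt{2\pi u}}\dd u
  =dB\sqrt{2/\gamma}=\frac14 .
\]
By Markov's inequality, the expected number of calls is at most
$\sum_{n\ge0}2^ne^{\gamma T}4^{-n}=2e^{\gamma T}$.

In particular, $\Sample(t)$ stops almost surely for each $t\in(0,T]$. Let
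$\tilde\mu_t$ be the law of its output, and let $\tilde\mu_0=\mu_0$. The output
is a measurable function of $t$ and the inputs, so $\tilde\mu_t$ is measurable
in $t$. Let $\tilde X$ be a weak solution of \eqref{SDE} on $\R^d$ with the
initial law $\mu_0$ and the bounded drift
\[
  \tilde b(t,x)=\int_{\R^d}K(t,x,y)\,\tilde\mu_t(\mathrm{d}y).
\]
Conditions (A1) and (A2) hold with the labels $\xi=(i,y)$, where $y$ has the
law $\tilde\mu_t$, with $\beta(\xi,t,x)=K_i(t,x,y)$ and with
$S(\xi)=\{1,\dots,d\}$. In $\Sample(t)$, follow the chain of calls that produce
the first argument $x$. Given the times along this chain, the calls that
produce the second arguments are independent and have the laws $\tilde\mu_s$ at
the respective times $s$. The chain is thus exactly the $\DFE$ scheme for
$\tilde X(t)$. By Theorem~\ref{Thm:Exact}, $\tilde X(t)$ has the law
$\tilde\mu_t$ for every $t$. This means that $\tilde X$ solves \eqref{MV}.

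Finally, let two solutions have the marginals $\mu_t$ and $\mu_t'$, and let
$\Delta(t)=\sup_C|\mu_t(C)-\mu'_t(C)|$, where $C$ ranges over the Borel sets.
Each component of their drifts differs by at most $2B\Delta(t)$. By Girsanov's
theorem, the relative entropy of the two path laws on $[0,t]$ is at most
$2dB^2\int_0^t\Delta(s)^2\dd s$. Pinsker's inequality gives
$\Delta(t)^2\le dB^2\int_0^t\Delta(s)^2\dd s$. Gronwall's lemma shows that
$\Delta=0$, so the drifts and the path laws coincide.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Lower}]
Suppose that a coefficient is modified on a set $D$ of arguments, and run the
algorithm for both coefficients with the same random numbers. The outputs agree
unless the run for the original coefficient makes an evaluation in $D$. For an
exact algorithm, the probability of such an evaluation is therefore at least
the total variation distance between the two true laws. For disjoint sets $D$,
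the sum of these distances is a lower bound for the expected number of
evaluations. Below, $\Phi$ is the standard normal distribution function.

a) Split each interval of the time grid into equal half-open intervals $J$ of
length $\delta$. For each of the $NT/\delta$ pairs $(i,J)$, modify $b=0$ by
setting $b_i=B$ on $J$. This shifts one of the independent $N(0,T/M)$
increments by $B\delta$. The total variation distance is
\[
  2\Phi\Big(\frac{B\delta}{2\sqrt{T/M}}\Big)-1
  =B\delta\sqrt{\frac{M}{2\pi T}}+o(\delta).
\]
Summing and letting $\delta\to0$ gives the claim.

b) For $K=B\sgn(y)$, the solution is $X=W$. Split $[0,T/4)$ into half-open
intervals $J$ of length $\delta$, and modify the kernel by setting $K=B$ for
$t\in J$. The modified solution is $X(t)=W(t)+v(t)$ with a deterministic
function $v$. It vanishes before $J$, equals $B\delta$ at the end of $J$, and
afterwards solves
\[
  v'(t)=B\big(2\Phi(v(t)/\sqrt t)-1\big).
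\]
In particular, $v(T/4)\ge B\delta$. The flow map $\psi$ of this equation from
$T/4$ to $T$ is smooth and increasing, with $\psi(0)=0$ and
\[
  \psi'(0)=\exp\Big(\int_{T/4}^TB\sqrt{\frac2{\pi t}}\dd t\Big)
  =\exp\big(B\sqrt{2T/\pi}\big).
\]
For every $J$, the total variation distance at time $T$ is thus at least
\[
  2\Phi\Big(\frac{\psi(B\delta)}{2\sqrt T}\Big)-1
  =\frac{B\delta\,\psi'(0)}{\sqrt{2\pi T}}+o(\delta).
\]
We sum over the $T/(4\delta)$ intervals and let $\delta\to0$.
\end{proof}

\end{document}
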